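\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sC}{\mathcal{C}}

\title{The index of Fano manifolds under finite morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J45, 14E20, 14F10}
\keywords{Fano manifold, index, finite morphism, rational curve}

\begin{document}

\begin{abstract}
Peternell asked whether the index of $X$ is at most the index of $Y$ for every finite morphism $X \to Y$ between Fano $n$-folds of Picard number one. Using twisted differential forms we prove this when $Y$ is covered by lines and the fundamental linear system of $X$ has an image of dimension at least $n-1$. The condition on $X$ can be dropped if $n \leq 6$ or if $Y$ has index two. We also treat targets of index one that contain a line with balanced normal bundle, and we study the case of equal indices.
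\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex Fano manifold of Picard number one, and let $H_X$ be the ample generator of its Picard group. The index $i_X$ is defined by $-K_X \sim i_X H_X$, and a line is a rational curve of $H_X$-degree one. Consider a surjective morphism $f\colon X \to Y$ between two such manifolds of dimension $n \geq 3$. A question of Peternell (see the introduction of \cite{Ame04}) asks whether
\[
i_X \leq i_Y.
\]
If $f^*H_Y \sim mH_X$, the ramification formula only gives $i_X \leq m\, i_Y$.

For threefolds the question was studied by Schuhmann \cite{Sch99}, Amerik \cite{Ame97} and Iliev--Schuhmann \cite{IS00}, who use the classification to exclude morphisms from index two to index one. In arbitrary dimension the answer is positive when $X$ is a projective space \cite{Laz84}, a quadric \cite{PS89, CS94} or, more generally, a rational homogeneous space \cite{HM99}: in these cases $f$ is an isomorphism or $Y \simeq \PP^n$. For several classes of targets the degree of $f$ is known to be bounded \cite{ARV99, HM03, SZ22}, but such bounds do not by themselves compare the indices. Our main result makes no homogeneity assumption and uses no classification.

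\begin{theorem} \label{thm:main}
Let $f\colon X \to Y$ be a surjective morphism between Fano manifolds of Picard number one and dimension $n \geq 3$. Suppose that the rational map defined by $|H_X|$ has an image of dimension at least $n-1$. Then every free rational curve $\ell$ on $Y$ satisfies
\[
-K_Y \cdot \ell \geq i_X.
\]
In particular, if $Y$ is covered by lines, then $i_X \leq i_Y$.
\end{theorem}

The hypothesis on $X$ holds whenever $H_X$ is globally generated. The targets covered by lines include all rational homogeneous spaces of Picard number one and all smooth complete intersections of index at least two in projective space. For targets of small index we need no hypothesis on $X$.

\begin{theorem} \label{thm:small}
Let $f\colon X \to Y$ be a surjective morphism between Fano manifolds of Picard number one and dimension $n \geq 3$.
\begin{enumerate}
\item[(a)] If $i_Y=2$ and $Y$ is covered by lines, then $i_X \leq 2$.
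\item[(b)] If $i_Y=1$ and $Y$ contains a smooth line with normal bundle $\sO^{\oplus n-2} \oplus \sO(-1)$, then $i_X=1$.
\end{enumerate}
\end{theorem}

Part (a) is the adjunction argument for curves with trivial normal bundle, familiar from \cite{Sch99, Ame97, HM03}. Part (b) applies, for instance, to a general complete intersection of index one. Its proof allows all the lines of $Y$ to lie in the branch divisor. Together with the known results on Fano manifolds of large index, the two theorems give:

\begin{corollary} \label{cor:six}
Peternell's question has a positive answer for every target $Y$ of dimension $3 \leq n \leq 6$ that is covered by lines.
\end{corollary}

If $H_X$ is very ample, we can also use lines that are not free, and we can analyse the case of equality.

\begin{theorem} \label{thm:equal}
In the situation of Theorem \ref{thm:main}, suppose that $H_X$ is very ample, and embed $X$ by $|H_X|$.
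\begin{enumerate}
\item[(a)] If some line of $Y$ is not contained in the branch divisor of $f$, then $i_X \leq i_Y$.
\item[(b)] Suppose that $Y$ is covered by lines and $i_X=i_Y \geq 3$. Then $f$ is an isomorphism, or $X$ is covered by linear spaces of dimension $i_X-1$. The second alternative does not occur if $X$ is a complete intersection other than $\PP^n$.
\end{enumerate}
\end{theorem}

These results do not settle Peternell's question in full. We do not compare the indices when $Y$ contains no line, and lines inside the branch divisor are treated only in the case of Theorem \ref{thm:small}(b). For $i_Y \geq 3$ and $n \geq 7$ we have not been able to remove the hypothesis on $|H_X|$.

\begin{center}
{\bf Notation and terminology.}
\end{center}

Throughout, $f\colon X \to Y$ is a surjective morphism between complex Fano manifolds of Picard number one and dimension $n \geq 3$. It is finite and flat. We write $H=H_X$ and
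\[
f^*H_Y \sim mH, \qquad K_X = f^*K_Y+R,
\]
where $R$ is the ramification divisor. Since $Y$ is simply connected, $R=0$ if and only if $f$ is an isomorphism. Otherwise $R$ is ample.

A non-constant morphism $g\colon \PP^1 \to Y$ is free if $g^*T_Y$ is globally generated. The general member of a covering family of rational curves is free \cite[II.3.10, II.3.11]{Kol96}. For every non-constant $g$ the tangent map $\sO_{\PP^1}(2) \to g^*T_Y$ is non-zero, so $g^*T_Y$ has a summand of degree at least two. In particular $i_Y \geq 2$ if $Y$ is covered by lines. A subbundle of a vector bundle is a subsheaf with locally free quotient.

\section{The tangent bundle along curves}

\subsection{Twisted differential forms}
The purpose of this subsection is to bound the degrees of subbundles of $T_X$ along sufficiently general curves.

\begin{assumption} \label{ass}
In this subsection we suppose that the rational map $\varphi$ defined by $|H|$ has an image of dimension at least $n-1$.
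\end{assumption}

Given $s_0, \ldots, s_j \in H^0(X, \sO_X(H))$, we set
\begin{equation} \label{eq:forms}
w(s_0, \ldots, s_j) := s_0^{j+1}\, d\Big(\frac{s_1}{s_0}\Big) \wedge \ldots \wedge d\Big(\frac{s_j}{s_0}\Big).
\end{equation}
In any local trivialisation of $\sO_X(H)$ this equals
\[
\sum_{a=0}^j (-1)^a s_a \, ds_0 \wedge \ldots \wedge \widehat{ds_a} \wedge \ldots \wedge ds_j,
\]
so it is a regular section of $\Omega_X^j \otimes \sO_X((j+1)H)$. Suppose that $x$ is not a base point of $|H|$, and choose $s_0$ with $s_0(x) \neq 0$. The kernel of $d\varphi_x$ is the common kernel of the forms $d(s/s_0)$. Hence, if $d\varphi_x$ is injective on a $j$-dimensional subspace $W \subset T_{X,x}$, one of the forms \eqref{eq:forms} is non-zero on $\bigwedge^j W$.

Let $X^\circ \subset X$ be the dense open set where $|H|$ has no base point and $d\varphi$ has maximal rank. Let $\sF \subset T_X$ be the saturated subsheaf that agrees with $\ker d\varphi$ on $X^\circ$. It is a subbundle outside a closed set $Z \subset X$ of codimension at least two. If $H$ is very ample, then $X^\circ=X$ and we take $Z=\emptyset$.

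By Assumption \ref{ass} the sheaf $\sF$ is zero or reflexive of rank one. In the second case $\sF \simeq \sO_X(cH)$ for some integer $c$, and $X \not\simeq \PP^n$. Wahl's theorem \cite{Wah83} says that a projective manifold whose tangent sheaf contains an ample line bundle is a projective space. Therefore
\begin{equation} \label{eq:wahl}
c \leq 0.
\end{equation}

\begin{lemma} \label{lem:upper}
Under Assumption \ref{ass}, let $\nu\colon C \to X$ be a non-constant morphism from a smooth connected projective curve whose image meets $X^\circ$ and is disjoint from $Z$. Then every subbundle $E \subset \nu^*T_X$ of rank $k \geq 1$ satisfies
\[
\deg E \leq (k+1) \deg \nu^*H.
\]
\end{lemma}

\begin{proof}
Suppose first that $d\varphi$ is injective on the fibre of $E$ at some point of $\nu^{-1}(X^\circ)$. Then one of the forms \eqref{eq:forms} with $j=k$ restricts to a non-zero morphism $\det E \to \nu^*\sO_X((k+1)H)$. This gives the inequality.

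In the remaining case $\sF$ has rank one, and $\nu^*\sF$ is contained in $E$ over $\nu^{-1}(X^\circ)$. Since $\nu^*T_X/E$ is locally free, the inclusion holds on all of $C$. The curve avoids $Z$, so $\nu^*\sF$ is a subbundle of $\nu^*T_X$, and $E':=E/\nu^*\sF$ is locally free of rank $k-1$.

We claim that $\deg E' \leq k \deg \nu^*H$. This is clear for $k=1$. For $k \geq 2$, contraction with $\sF$ annihilates the forms \eqref{eq:forms}, so those with $j=k-1$ induce morphisms $\det E' \to \nu^*\sO_X(kH)$. One of these is non-zero, because $d\varphi$ is injective on the general fibre of $E'$. This proves the claim. By \eqref{eq:wahl} we have $\deg E \leq \deg E'$, and the lemma follows.
\end{proof}

\subsection{Preimages of free rational curves}
Here we make no assumption on $|H|$. Let $M$ be a connected component of the open subscheme of $\operatorname{Hom}(\PP^1,Y)$ parametrising free morphisms. Then $M$ is smooth, and so is the evaluation morphism $\PP^1 \times M \to Y$ \cite[II.3.5]{Kol96}. We set
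\[
\sC := X \times_Y (\PP^1 \times M).
\]
For a connected component $C$ of the fibre of $\sC$ over $g \in M$, we denote the projections by $\nu\colon C \to X$ and $\pi\colon C \to \PP^1$. The morphism $\pi$ is finite and surjective, and $f \circ \nu = g \circ \pi$.

\begin{lemma} \label{lem:general}
Let $Z_1, Z_2 \subset X$ be closed subsets of codimension at least one and two, respectively. There exists a dense open set $M^\circ \subset M$ over which $\sC$ is smooth, such that for all $g \in M^\circ$ and all components $C$ as above the set $\nu^{-1}(Z_1)$ is finite and $\nu^{-1}(Z_2)$ is empty. For these curves there is an exact sequence
\begin{equation} \label{eq:tangent}
0 \to T_C \to \nu^*T_X \oplus \pi^*T_{\PP^1} \to \pi^*g^*T_Y \to 0.
\end{equation}
\end{lemma}

\begin{proof}
The projection $\sC \to X$ is smooth by base change, so $\sC$ is smooth. The morphism $\sC \to M$ is projective with one-dimensional fibres, and it is smooth over a dense open set by generic smoothness. The preimage of $Z_a$ in $\sC$ has codimension at least $a$. Thus it meets a general fibre in a finite set if $a=1$, and not at all if $a=2$.

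The fibre over $g$ is the scheme-theoretic preimage of the diagonal under $f \times g\colon X \times \PP^1 \to Y \times Y$. It is smooth of codimension $n$, so its normal bundle is the pull-back of the normal bundle of the diagonal. This gives \eqref{eq:tangent}.
\end{proof}

\section{Proof of the main results}

Lazarsfeld \cite{Laz84} treats the case $X=\PP^n$ by restricting the tangent map of $f$ to the preimage of a rational curve: as $T_{\PP^n}$ is ample, the restriction of $T_Y$ to the curve has no trivial quotient. We use the same restriction. For general $X$ trivial quotients can occur, and they give rise to subbundles of large degree, to which Lemma \ref{lem:upper} applies.

\begin{lemma} \label{lem:lower}
Let $g\colon \PP^1 \to Y$ be non-constant, and set $l=\deg g^*T_Y$. Write $g^*T_Y = A \oplus B$, where $A$ is ample of rank $k$ and $B$ is a sum of line bundles of non-positive degree. Set $b=-\deg B$.

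Let $C$ be a smooth connected projective curve, with a finite morphism $\pi\colon C \to \PP^1$ and a morphism $\nu\colon C \to X$ such that $f \circ \nu = g \circ \pi$ and $\nu(C) \not\subset R$. Then the kernel $E$ of the composition
\[
\nu^*T_X \xrightarrow{\ df\ } \pi^*g^*T_Y \longrightarrow \pi^*B
\]
is a subbundle of rank $k$. We have $1 \leq k \leq l+b-1$ and
\[
\deg E \geq i_X \deg \nu^*H + b \deg \pi.
\]
\end{lemma}

\begin{proof}
The bundle $A$ has degree $l+b$. All its summands have positive degree, and one has degree at least two. This gives the bounds for $k$.

The map $df$ is an isomorphism at the general point of $C$. Hence $\nu^*T_X/E$ is a subsheaf of full rank in $\pi^*B$. It is therefore locally free, of degree at most $-b \deg \pi$. We conclude since $\deg \nu^*T_X = i_X \deg \nu^*H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $l=-K_Y \cdot \ell$, and let $M$ be the component containing a parametrisation of $\ell$. Apply Lemma \ref{lem:general} with
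\[
Z_1 = (X \setminus X^\circ) \cup \operatorname{Supp} R, \qquad Z_2=Z.
\]
Choose $g \in M^\circ$ and a component $C$ of the fibre over $g$, and set $e=\deg \nu^*H>0$. Since $g$ is free, we have $b=0$ in Lemma \ref{lem:lower}. That lemma and Lemma \ref{lem:upper} give
\begin{equation} \label{eq:chain}
i_X\, e \ \leq \ \deg E \ \leq \ (k+1)\,e \ \leq \ l\, e.
\end{equation}
Thus $i_X \leq l$. If $Y$ is covered by lines, we can take for $\ell$ a free line, and then $l=i_Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
(a) Apply Lemma \ref{lem:general} to a family of free lines. Then $\deg g^*T_Y=2=\deg T_{\PP^1}$, so taking degrees in \eqref{eq:tangent} yields
\[
i_X \deg \nu^*H = \deg T_C \leq 2.
\]

(b) Let $\ell$ be the given line and $N$ its normal bundle. We will construct a curve on $X$ of anticanonical degree at most one. We work in the analytic topology.

{\em Step 1. A local divisor that is negative on $\ell$.}
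Since $H^1(\ell,N)=0$, the Hilbert scheme of $Y$ is smooth of dimension $n-2$ at $[\ell]$. Let $U \to P$ be the universal family over a small polydisc $P$ centred at $[\ell]$. Along $\ell$ the tangent map of the evaluation $U \to Y$ induces the natural map
\[
H^0(\ell,N) \otimes \sO_\ell \to N.
\]
This is the inclusion of a subbundle with quotient $\sO_\ell(-1)$. Thus the evaluation is an immersion along the compact curve $\ell$, and it is injective on $\ell$. After shrinking $P$, it identifies $U$ with a smooth connected closed divisor $S$ in an open set $Y' \subset Y$. Every fibre $\ell'$ of $S \to P$ satisfies $S \cdot \ell'=-1$.

{\em Step 2. Adjunction on its preimage.}
On the manifold $X'=f^{-1}(Y')$ write $f^*S=\sum_j a_jD_j$, where the $D_j$ are distinct prime divisors and $a_j>0$. Each $D_j$ is finite and surjective over $S$. Let $\eta\colon D \to D_1$ be the normalisation. On the smooth locus of $D$ we have
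\[
\eta^*(K_{X'}+D_1) \sim K_D+\Delta,
\]
where the conductor $\Delta$ is effective.

The morphism $D \to P$ is proper with one-dimensional fibres. The singular locus of $D$ has dimension at most $n-3$, so it does not meet a general fibre. By Sard's theorem a general fibre is smooth with trivial normal bundle. The support of $\Delta$ and the sets $\eta^{-1}(D_j)$ for $j \neq 1$ have dimension at most $n-2$, so they meet a general fibre in finite sets.

Let $C$ be a connected component of such a fibre. It covers a fibre $\ell'$ of $S \to P$, with some degree $\delta>0$. Computing intersection numbers through $\eta$, we obtain
\[
a_1\, D_1 \cdot C \ \leq \ f^*S \cdot C \ = \ -\delta.
\]
As $D_1$ is a Cartier divisor on $X'$, it follows that $D_1 \cdot C \leq -1$. On the other hand
\[
(K_{X'}+D_1) \cdot C \ \geq \ K_D \cdot C \ = \ \deg K_C \ \geq \ -2.
\]
Therefore $i_X\, H \cdot C = -K_X \cdot C \leq 2 + D_1 \cdot C \leq 1$, and $i_X=1$.
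\end{proof}

Let us check that (b) applies to a general complete intersection $Y \subset \PP^r$ of index one, of multidegree $(d_1, \ldots, d_c)$ with $\sum d_j=r$. Fix a line $\ell \subset \PP^r$ and take general equations vanishing on $\ell$. They induce a general morphism
\[
\sO_\ell(1)^{\oplus r-1} \to \bigoplus_j \sO_\ell(d_j).
\]
It is surjective since $r-1>c$. Together with Bertini's theorem this shows that $Y$ is smooth, and the kernel is the normal bundle $N$ of $\ell$ in $Y$. After twisting by $\sO_\ell(-1)$, the map on global sections is a general linear map $\C^{r-1} \to \C^r$, so $H^0(\ell,N(-1))=0$. Since $\deg N=-1$, this forces $N \simeq \sO^{\oplus n-2} \oplus \sO(-1)$. As $H^1(\ell,N)=0$, the line deforms to all nearby complete intersections, and the condition $H^0(\ell,N(-1))=0$ is open.

\begin{proof}[Proof of Corollary \ref{cor:six}]
Suppose that $i_X>i_Y$. By Theorem \ref{thm:small}(a) we have $i_Y \geq 3$, hence $i_X \geq 4 \geq n-2$. We verify Assumption \ref{ass} in each case.

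If $i_X \geq n$, then $X$ is a projective space or a quadric \cite{KO73}. If $i_X=n-1$, then by Fujita's classification \cite{Fuj90} either $H$ is globally generated, or $X$ is a sextic in $\PP(1^n,2,3)$ and $|H|$ defines a dominant rational map to $\PP^{n-1}$. If $i_X=n-2$, then $|H|$ has a smooth member by Mella \cite{Mel99}. Since the Picard number is one, $H$ is then globally generated by Mukai \cite{Muk89}.

Thus Theorem \ref{thm:main} applies and gives $i_X \leq i_Y$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equal}]
(a) Let $g$ be the normalisation of the line, and let $C$ be the normalisation of an irreducible component of its preimage. Then $\nu(C) \not\subset R$ and $\deg \pi = m \deg \nu^*H$. Since $H$ is very ample, Lemma \ref{lem:upper} applies to $C$. Combining it with Lemma \ref{lem:lower}, where $l=i_Y$, we obtain
\[
i_X+bm \ \leq \ k+1 \ \leq \ i_Y+b.
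\]
Hence $i_X \leq i_Y-b(m-1) \leq i_Y$.

(b) Suppose that $f$ is not an isomorphism. Write $X \subset \PP(V)$, where $\PP(V)$ is the space of lines in $V=H^0(X,\sO_X(H))^*$. We use the notation of the proof of Theorem \ref{thm:main} for a family of free lines. For every $g \in M^\circ$ and every component $C$, all the inequalities in \eqref{eq:chain} are equalities. Thus $k=i_X-1 \geq 2$, we have $\deg E=(k+1)e$, and
\[
g^*T_Y \simeq \sO(2) \oplus \sO(1)^{\oplus k-1} \oplus \sO^{\oplus n-k}.
\]
In particular $g$ is an immersion. By \eqref{eq:tangent} so is $\nu$, and $df$ identifies $\nu^*T_X/T_C$ with $\pi^*(g^*T_Y/T_{\PP^1})$. Consequently
\begin{equation} \label{eq:normal}
E/T_C \simeq \pi^*\sO_{\PP^1}(1)^{\oplus k-1}.
\end{equation}

{\em Step 1. The curve $\nu(C)$ spans a linear space $\Lambda$ of dimension $k$, and $E=\nu^*T_\Lambda$.}
Pull back the Euler sequence of $\PP(V)$ to $C$. The preimage of $E \otimes \nu^*\sO_X(-H)$ is a subbundle $\widehat E \subset V \otimes \sO_C$ of rank $k+1$, with an exact sequence
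\[
0 \to \nu^*\sO_X(-H) \to \widehat E \to E \otimes \nu^*\sO_X(-H) \to 0.
\]
Its degree is $\deg E-(k+1)e=0$, so the corresponding morphism from $C$ to the Grassmannian is constant. Hence $\widehat E=\widehat\Lambda \otimes \sO_C$ for a subspace $\widehat\Lambda \subset V$. The linear space $\Lambda=\PP(\widehat\Lambda)$ contains $\nu(C)$, and $E=\nu^*T_\Lambda$.

Suppose that $\nu(C)$ lies in a hyperplane $\Lambda' \subset \Lambda$. Since $T_\Lambda|_{\Lambda'} \simeq T_{\Lambda'} \oplus \sO_{\Lambda'}(1)$, the line bundle $\nu^*\sO_X(H)$ is a direct summand of $E/T_C$. By \eqref{eq:normal} this implies $\deg \pi=e$. Then
\[
\deg \nu^*R = -i_X\,e+i_Y \deg \pi = 0,
\]
which is impossible since $R$ is ample. Thus $\nu(C)$ spans $\Lambda$.

{\em Step 2. The space $\Lambda$ is contained in $X$.}
The morphisms $g' \in M^\circ$ with $g'(0)=g(0)$ form a smooth variety, whose tangent space at $g'$ is $H^0(\PP^1, g'^*T_Y \otimes \sO_{\PP^1}(-[0]))$. Let $P$ be a small polydisc around $g$ in this variety. Let $\sC_P$ be the connected component of $\sC \times_M P$ that contains $C$. Its fibres $C_{g'}$ are connected, and Step 1 associates to each of them a bundle $E_{g'}$ and a linear space $\Lambda_{g'}$.

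A tangent vector to $\sC_P$ at a point $(x,t,g')$ is a triple $(\xi,\tau,v)$ such that
\[
df(\xi)=dg'(\tau)+v(t),
\]
where $v$ is a section of $g'^*T_Y$ vanishing at $0$. Both terms on the right lie in the ample part of $g'^*T_Y$. By the definition of $E_{g'}$ and Step 1, it follows that
\begin{equation} \label{eq:inside}
\xi \in T_{\Lambda_{g'},x}.
\end{equation}

After shrinking $P$, we can choose $k+1$ holomorphic sections of $\sC_P \to P$ whose images in $X$ span $\Lambda_{g'}$ for every $g' \in P$. Lift them to holomorphic maps $u_0, \ldots, u_k\colon P \to V$. By \eqref{eq:inside}, every partial derivative of every $u_j$ lies in the span of $u_0, \ldots, u_k$. Hence the point $[u_0 \wedge \ldots \wedge u_k]$ of the Grassmannian is constant, that is, $\Lambda_{g'}=\Lambda$ for all $g' \in P$.

The image of $\sC_P$ in $X$ is therefore contained in $X \cap \Lambda$. So $f(X \cap \Lambda)$ contains the image of the evaluation $\PP^1 \times P \to Y$. This evaluation has rank $k$ at $(t,g)$ for $t \neq 0$, because the sections vanishing at $0$ generate the ample part of $g^*T_Y$ at $t$. Thus $\dim (X \cap \Lambda) \geq k$, and $\Lambda \subset X$.

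The curves $\nu(C)$ cover a dense subset of $X$. Since the variety of $k$-planes contained in $X$ is projective, $X$ is covered by linear spaces of dimension $k=i_X-1$.

{\em Step 3. Complete intersections.}
Let $X$ be a complete intersection of multidegree $(d_1, \ldots, d_c)$, with $c \geq 1$ and all $d_j \geq 2$, and let $x \in X$ be a general point. All lines through $x$ are free, so the scheme $F_x$ parametrising them is smooth of dimension $i_X-2 \geq 1$. In $\PP(T_{X,x})$ it is defined by the terms of degrees $2, \ldots, d_j$ in the expansions of the equations of $X$ at $x$. There are $\sum_j (d_j-1)=n+1-i_X$ of these, so $F_x$ is a complete intersection. Being smooth of positive dimension, it is irreducible, and its degree is $\prod_j d_j!>1$. Hence it contains no linear space of dimension $i_X-2$. So no linear space of dimension $i_X-1$ in $X$ passes through $x$.
\end{proof}

\end{document}
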